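\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NA}{\mathcal{M}^{\mathrm{NA}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\title[An optimal uniform estimate for Donaldson's functional]{An optimal uniform estimate for Donaldson's functional and its slope along Fubini--Study metrics}
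\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any holomorphic vector bundle on a compact K\"ahler manifold, we bound Donaldson's functional from below by its non-Archimedean counterpart, with an additive constant that is uniform over all Hermitian metrics. Over a projective manifold this determines, up to a bounded error, the infimum of the functional among metrics with prescribed mean logarithmic eigenvalues. We deduce the optimal coercivity constant and show that it is attained. We also compute the slope of the functional along Bergman 1-parameter subgroups. It differs from the formula of Hashimoto and Keller by a torsion term, and their uniform coercivity hypothesis is false in its original form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Overview}
Let $\E$ be a holomorphic vector bundle of rank $r$ on a compact K\"ahler manifold $(X,\omega)$, and let $\M(h)=\M^{\mathrm{Don}}(h,h_0)$ be Donaldson's functional with a fixed reference metric $h_0$. The growth of $\M$ is expected to be governed by the numbers
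\[
\delta(\F):=\rk(\F)\bigl(\mu(\E)-\mu(\F)\bigr),
\]
where $\F\subset\E$ is a saturated subsheaf. When $X$ is polarised, Hashimoto and Keller \cite{HK1} attach to a Bergman 1-parameter subgroup $\{h_{\zeta,t}\}_{t\ge0}$ of level $k$ a filtration of $\E$, and a positive combination $\NA(\zeta)$ of the corresponding numbers $\delta(\F)$. Their main result \cite[Theorems 7.2 and 7.3]{HK1} states that
\begin{equation}\label{HK}
\M(h_{\zeta,t})=\NA(\zeta)\,t+O(1)\qquad\text{and}\qquad \M(h_{\zeta,t})\ge\NA(\zeta)\,t-c_k ,
\end{equation}
with $c_k$ independent of $\zeta$. They suggest that $c_k$ can be taken independent of $k$, and this is the hypothesis on which \cite{HK2} rests.

We prove a lower bound which is uniform in $k$, and in fact over all Hermitian metrics. It has to be formulated differently, because both assertions in \eqref{HK} fail for every bundle of rank at least two and every large $k$ (Proposition \ref{counter}). We read the weights off the metric itself. Write $h=h_0e^{-s}$, let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $s$, and let $u_j(h)\ge0$ be the mean value of $\lambda_j-\lambda_{j+1}$ over $X$. For projective manifolds our conclusion takes the following form.

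\begin{theorem*}
Let $X$ be projective, with any K\"ahler form $\omega$. For $u\in\mathbb R_{\ge0}^{r-1}$ put
\[
\Psi(u):=\min\sum_{j=1}^{r-1}u_j\,\delta(\F_j),
\]
where the minimum is over all chains $\F_1\subset\dots\subset\F_{r-1}\subset\E$ of saturated subsheaves with $\rk\F_j=j$. There is a constant $C=C(X,\omega,\E,h_0)$ such that, for all $u\in\mathbb R^{r-1}_{\ge0}$,
\begin{equation}\label{A}
\Psi(u)-C\ \le\ \inf\{\M(h): u(h)=u\}\ \le\ \Psi(u). \tag{A}
\end{equation}
\end{theorem*}

No stability assumption is made, and $h$ runs over all smooth Hermitian metrics. The full statement, Theorem \ref{main}, holds on every compact K\"ahler manifold. It provides for each $h$ a filtration close to the spectral filtration of $s$, and it controls the Dirichlet energy of the $\lambda_i$ with the best coefficient. Corollary \ref{coer} then gives the optimal coercivity constant in $L^p$ up to the Sobolev exponent. For example, if $\E$ is semistable and has a subsheaf of intermediate rank, then
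\[
\M(h_0e^{-s})\ \ge\ \tfrac12\min_{\F}\bigl(\mu(\E/\F)-\mu(\F)\bigr)\,\|s\|_1-C
\]
whenever $\tr s$ has mean zero, and the coefficient cannot be increased.

We also correct the first formula in \eqref{HK}. Theorem \ref{slope} gives
\[
\M(h_{\zeta,t})=\bigl(\NA(\zeta)+\tau(\zeta)\bigr)t+\mathrm{const}+o(1),
\]
where $\tau(\zeta)\ge0$ is an explicit sum of multiplicities. It vanishes exactly when the Quot-scheme limit has no torsion in codimension one. This is the case for the two-step filtrations used in \cite[Section 8]{HK1}.

\subsubsection*{Comparison to other works}
For stable bundles, properness of $\M$ goes back to Donaldson \cite{D2} and Simpson \cite{Si}. Jonsson, McCleerey and Shivaprasad \cite{JMS} gave a proof by geodesic rays, in $W^{1,p}$-norms, and computed the slope of $\M$ along the ray of a filtration. The upper bound in \eqref{A} is a variant of their computation. For semistable bundles on K\"ahler manifolds, $\M$ is bounded below by a theorem of Jacob \cite{J}. These results do not identify the rate of growth of $\M$. The rescaling arguments of \cite{Si,JMS} do not see errors of size $o(\sum_ju_j)$, so they reach neither the endpoint constant nor the contribution of gaps $u_j$ that are much smaller than the largest one. The new content of \eqref{A} is the lower bound with a bounded error.

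Several ideas in the proof are borrowed. Taking limits of normalised holomorphic maps along an Uhlenbeck sequence comes from \cite{D1}, and modifying $\omega^{n-1}$ by a $dd^c$-exact term comes from the restriction argument of \cite{D2}. Lemma \ref{theta} is a version, for sets that need not be analytic, of a result of Varouchas \cite{V} on neighbourhoods of cycles. Slopes are computed as intersection numbers on a compactification in \cite{PRS,BHJ}, and Buchsbaum--Rim multiplicities as intersection numbers in \cite{KT}.

We use the heat flow and Uhlenbeck compactness. Our constant $C$ is therefore not effective, and we do not obtain the elementary proof of the Donaldson--Uhlenbeck--Yau theorem sought in \cite{HK2}.

\subsubsection*{Organisation of the paper}
Section \ref{sback} collects the tools we need. Section \ref{slim} extracts a filtration from a sequence of metrics with bounded mean curvature, and Section \ref{sest} contains the key estimate. Section \ref{sna} treats the non-Archimedean functional and Section \ref{sfs} the Fubini--Study metrics. The uniform estimates are assembled in Section \ref{smain} and applied to coercivity in Section \ref{scoer}.

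\subsection*{Notation}
The manifold $X$ is connected, of dimension $n$. We put $\Omega=\omega^{n-1}/(n-1)!$, $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$, $\deg\F=\int_Xc_1(\F)\wedge\Omega$ and $\mu=\mu(\E)$. Let $\nu$ be the probability measure proportional to $\omega^n$, and $\av f=\int_Xf\,d\nu$. We write $F_h$ for $\sqrt{-1}/2\pi$ times the Chern curvature of $h$, and $\{\eta\}=\frac{\sqrt{-1}}{2\pi}\bar\eta\wedge\eta$ for a $(0,1)$-form $\eta$. Norms, the Laplacian and the mean curvature $K_h$ are normalised by
\[
\{\eta\}\wedge\Omega=|\eta|^2d\nu,\qquad dd^cf\wedge\Omega=\Delta f\,d\nu,\qquad F_h\wedge\Omega=(K_h+\mu\,\Id)\,d\nu .
\]
We abbreviate $F_0=F_{h_0}$ and $K_0=K_{h_0}$; note that $\av{\tr K_0}=0$. We set $\D(f)=\av{|\db f|^2}$, $\D(\lambda)=\sum_i\D(\lambda_i)$, and $\|v\|_p=\av{\tr|v|^p}^{1/p}$ for an endomorphism $v$.

A \emph{flag} is a nested family $(\F_j)_{j\in J}$ of saturated subsheaves of $\E$ with $\rk\F_j=j$, where $J\subset\{1,\dots,r-1\}$ may be empty. It is \emph{full} if $J=\{1,\dots,r-1\}$.

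\section{Background}\label{sback}

\subsection{Donaldson's functional}
Let $h=h_0e^{-s}:=h_0(e^{-s}\cdot,\cdot)$. The Bott--Chern form $R(h)=-\int_0^1\tr(sF_{h_0e^{-ts}})\,dt$ satisfies
\begin{equation}\label{BC}
dd^cR(h)=\ch_2(h_0)-\ch_2(h),\qquad\text{where } \ch_2(h)=\tfrac12\tr F_h^2 .
\end{equation}
For a closed real $(n-1,n-1)$-form $\Theta$ put $\M_\Theta(h)=\int_XR(h)\wedge\Theta$. Then $\M(h)=\M_\Omega(h)+\mu\av{\tr s}$, and $\M(h')-\M(h)=\M^{\mathrm{Don}}(h',h)$; see \cite{D1} or \cite[Chapter 6]{K}.

At a given point let $(e_i)$ be an $h_0$-orthonormal basis with $se_i=\lambda_ie_i$, and write $(\db s)e_l=\sum_i\eta_{il}e_i$. One integration by parts shows that the second derivative of $t\mapsto\M_\Theta(h_0e^{-ts})$ is $\int_X\sum e^{t(\lambda_l-\lambda_i)}\{\eta_{il}\}\wedge\Theta$. With $\psi(x)=(e^x-1-x)/x^2$ and $\psi(0)=1/2$, this gives Donaldson's formulae \cite{D2,Si}:
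\begin{align}
\M_\Theta(h)&=\int_X\Bigl(-\tr(sF_0)+\sum_{i,l}\psi(\lambda_l-\lambda_i)\{\eta_{il}\}\Bigr)\wedge\Theta,\label{DonT}\\
\M(h)&=\int_X\Bigl(-\tr(sK_0)+\sum_{i,l}\psi(\lambda_l-\lambda_i)|\eta_{il}|^2\Bigr)d\nu .\label{Don}
\end{align}

Put $x_{il}=\lambda_i-\lambda_l$, and $\beta_{il}=\eta_{il}/x_{il}$ when $x_{il}\neq0$. Where $\lambda_j>\lambda_{j+1}$, let $\pi_j$ be the orthogonal projection onto the span of $e_1,\dots,e_j$. It is smooth there, and the nonzero entries of $\db\pi_j$ are $\beta_{il}$ and $-\beta_{li}$ for $i\le j<l$. Elsewhere set $\pi_j=0$.

\begin{definition}
For $1\le j\le r-1$ we set $u_j(h)=\av{\lambda_j-\lambda_{j+1}}$ and $Q_j(h)=(\lambda_j-\lambda_{j+1})\pi_j$. If $u_j(h)>0$, the \textbf{$j$-th direction} of $h$ is $P_j(h)=Q_j(h)/u_j(h)$.
\end{definition}

Let $d(h,h')$ be the $L^2$-norm of the fibrewise distance in $GL(r,\mathbb C)/U(r)$, so that $d(h_0,h)=\|s\|_2$.

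\begin{lem}\label{elem}
\begin{enumerate}
\item $\M(h)\ge\theta^{-1}\M(h_0e^{-\theta s})+\frac{1-\theta}2\D(\lambda)$ for $0<\theta\le1$.
\item $\M(h)\ge-C\bigl(1+\sum_ju_j(h)\bigr)$, with $C$ independent of $h$.
\item The maps $h\mapsto Q_j(h)\in L^1$ and $h\mapsto u_j(h)=\|Q_j(h)\|_1/j$ are Lipschitz for $d$.
\end{enumerate}
\end{lem}

\begin{proof}
By first order perturbation theory, $\sum_{\lambda_i=\lambda_l}|\eta_{il}|^2=\sum_i|\db\lambda_i|^2$ almost everywhere. The function $t\mapsto t^2\psi(tx)$ is convex and vanishes at $0$, so $\psi(x)-\theta\psi(\theta x)\ge0$. At $x=0$ this difference equals $(1-\theta)/2$. Hence (1) follows from \eqref{Don}.

Since $s=\lambda_r\Id+\sum_jQ_j$, we have $\M(h)\ge-C\sum_ju_j-\av{\lambda_r\tr K_0}+\frac12\D(\lambda_r)$. The Poincar\'e inequality gives (2).

The map $h\mapsto s$ is fibrewise $1$-Lipschitz, because $GL(r,\mathbb C)/U(r)$ has nonpositive curvature. The eigenvalues and the positive part of a Hermitian matrix are Lipschitz functions of it, and $Q_j=(s-\lambda_{j+1})_+-(s-\lambda_j)_+$. This proves (3).
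\end{proof}

\subsection{Saturated subsheaves}
Let $\pi_\F$ be the $h_0$-orthogonal projection onto a saturated subsheaf $\F$. By Uhlenbeck and Yau \cite{UY}, the $\pi_\F$ are exactly the $W^{1,2}$-endomorphisms with $\pi=\pi^*=\pi^2$ and $(\Id-\pi)\db\pi=0$. The Chern--Weil formula \cite[Lemma 3.2]{Si} reads
\begin{equation}\label{CW}
\delta(\F)=\av{|\db\pi_\F|^2-\tr(\pi_\F K_0)}.
\end{equation}
In particular $\delta$ is bounded below.

\begin{lem}\label{finite}
For $a\in\mathbb R$ let $\mathcal S_j(a)=\{\pi_\F:\rk\F=j,\ \delta(\F)<a\}$. Then $\delta$ takes finitely many values on $\mathcal S_j(a)$, and $\mathcal S_j(a)$ is compact in $L^1$.
\end{lem}

\begin{proof}
The map $\det\F\to\bigwedge^j\E$ induces a singular metric on $\det\F$. Its curvature current is at most $C\omega$, with $C$ independent of $\F$. So $C[\omega]-c_1(\F)$ contains a positive current, whose mass is bounded in terms of $a$. The integral class $c_1(\F)$ therefore takes finitely many values in $H^2(X,\mathbb R)$.

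By \eqref{CW}, $\mathcal S_j(a)$ is bounded in $W^{1,2}$. A weak limit of its elements is a strong $L^2$-limit, hence is again of the form $\pi_\F$. Since \eqref{CW} is lower semicontinuous and takes finitely many values on $\mathcal S_j(a)$, the limit satisfies $\delta(\F)<a$.
\end{proof}

Call a compact set $B\subset X$ \emph{thin} if it is a countable union of compact sets of finite $(2n-2)$-dimensional Hausdorff measure. A thin set has zero capacity. Hence there is a sequence of functions $\chi\in C_c^\infty(X\setminus B)$ with $0\le\chi\le1$, tending to $1$ at every point of $X\setminus B$, and with $\D(\chi)\to0$. We write $\chi\to1$ for limits along such a sequence.

\subsection{Metrics with bounded mean curvature}

\begin{lem}\label{flow}
Let $\ell>\|K_0\|_2$. There is $b>0$ such that for every $h$ there is a metric $h^\sharp$ with
\[
\sup_X|K_{h^\sharp}|\le b,\qquad \M(h^\sharp)+\ell\,d(h,h^\sharp)\le\M(h)+\ell^2 .
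\]
\end{lem}

\begin{proof}
The heat flow $g_t^{-1}\partial_tg_t=-K_{g_t}$ with $g_0=h$ exists for all time. Along it $\frac d{dt}\M(g_t)=-\|K_{g_t}\|_2^2$, and $|K_{g_t}|$ is a subsolution of the heat equation \cite{D1,K,Si}. Thus $\|K_{g_t}\|_2$ is nonincreasing and $\sup|K_{g_{t+1}}|\le c\|K_{g_t}\|_2$, where $c=c(X,\omega)$.

Let $y(t)=\int_0^t\|K_{g_{t'}}\|_2\,dt'\ge d(h,g_t)$. As long as $\|K_{g_t}\|_2>\ell$, we have $y(t)\ge\ell t$ and $\M(g_t)\le\M(h)-\ell y(t)$. On the other hand \eqref{Don} gives $\M(g_t)\ge-\|K_0\|_2(d(h_0,h)+y(t))$. So there is a first time $t_0\ge0$ with $\|K_{g_{t_0}}\|_2\le\ell$. Take $h^\sharp=g_{t_0+1}$ and $b=c\ell$, and note that $d(g_{t_0},h^\sharp)\le\ell$.
\end{proof}

When $n=1$, a set of Hausdorff dimension at most $2n-4$ is understood to be empty.

\begin{lem}\label{frames}
Let $(h_m)_{m\ge1}$ be metrics with $\sup|K_{h_m}|$ bounded. Then $\|F_{h_m}\|_{L^2}$ is bounded. After passing to a subsequence, there is a closed set $Z$ of Hausdorff dimension at most $2n-4$ with the following property. Each point of $X\setminus Z$ has a neighbourhood carrying holomorphic frames of $\E$, one for each $m$, in which the matrices of $h_m$ and their inverses are bounded in $C^1$.
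\end{lem}

\begin{proof}
The $L^2$-bound is the Chern--Weil identity for $\ch_2$. Uhlenbeck's compactness theorem for integrable connections with bounded mean curvature (\cite[Theorem 5.2]{UY}; see also \cite[Theorem 2.2]{SW} and \cite{D3}) gives a subsequence, the set $Z$, and $h_m$-unitary frames near each point outside $Z$ in which the connection matrices are bounded in $W^{1,p}$. We take $p>2n$.

It remains to recall the standard integrability argument. Let $\alpha$ be the $(0,1)$-part of such a matrix, so that $\db\alpha+\alpha\wedge\alpha=0$. After a dilation independent of $m$, we may assume that $\sup|\alpha|$ is small on the unit ball. There we have a homotopy formula $f=\db\mathsf T_1f+\mathsf T_2\db f$ for $(0,1)$-forms, with $\mathsf T_1,\mathsf T_2$ bounded in the sup norm \cite{HL}. Since $\db(\alpha g)=-\alpha\wedge(\db g+\alpha g)$, the map $g\mapsto\Id-\mathsf T_1(\alpha g)$ is a contraction for the norm $\sup|g|+\sup|\db g|$. Its fixed point $g$ is close to $\Id$. The form $v=\db g+\alpha g$ satisfies $v=-\mathsf T_2(\alpha\wedge v)$, so $v=0$. Interior estimates bound $g$ in $C^1$. Its columns form a holomorphic frame with Gram matrix $g^*g$.
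\end{proof}

\section{Limits of metrics with bounded mean curvature}\label{slim}

\subsection{Exterior powers}
For $1\le j\le r$ let $\phi_j$ be the identity of $\bigwedge^j\E$, regarded as a holomorphic section of $\mathrm{Hom}\bigl((\bigwedge^j\E,h),(\bigwedge^j\E,h_0)\bigr)$. Put $f_j=\log|\phi_j|^2$. Writing $\lambda_I=\sum_{i\in I}\lambda_i$, we have
\begin{equation}\label{fj}
|\phi_j|^2=\sum_{|I|=j}e^{\lambda_I},\qquad 0\le f_j-(\lambda_1+\dots+\lambda_j)\le\log\tbinom rj .
\end{equation}

\begin{lem}\label{boch}
Let $I_0=\{1,\dots,j\}$, $p_I=e^{\lambda_I}/|\phi_j|^2$ and
\[
N_j=\sum_{i\le j<l}\Bigl(\frac{1-e^{-x_{il}}}{x_{il}}\Bigr)^2\bigl(|\eta_{il}|^2+e^{x_{il}}|\eta_{li}|^2\bigr),
\]
where the fraction is $1$ if $x_{il}=0$. Then
\[
\Bigl|\sum_{i\le j}\eta_{ii}\Bigr|^2+N_j\le\binom rj\frac{|\nabla\phi_j|^2}{|\phi_j|^2},\qquad
\Delta f_j\ge p_{I_0}N_j+\sum_Ip_I\sum_{i\in I}(K_h-K_0)_{ii}.
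\]
\end{lem}

\begin{proof}
The derivative $\nabla\phi_j$ is the derivation induced by $\nabla_{h_0}-\nabla_h=(\partial_{h_0}e^s)e^{-s}$, whose $(i,l)$-entry is $\frac{e^{x_{il}}-1}{x_{il}}\overline{\eta_{li}}$. Use the orthonormal bases $e^{\lambda_I/2}e_I$ in the source and $e_I$ in the target. Then $\phi_j$ is diagonal. For $i\le j<l$, put $I=(I_0\setminus\{i\})\cup\{l\}$ and $x=x_{il}$. The entries of $e^{-\lambda_{I_0}/2}\nabla\phi_j$ in positions $(I_0,I_0)$, $(I,I_0)$ and $(I_0,I)$ are, up to sign,
\[
\sum_{i'\le j}\overline{\eta_{i'i'}},\qquad\frac{1-e^{-x}}x\,\overline{\eta_{il}},\qquad e^{x/2}\,\frac{1-e^{-x}}x\,\overline{\eta_{li}} .
\]
This gives the first inequality. The second follows from the Bochner formula
\[
\Delta f_j=|\phi_j|^{-2}\bigl(|(\nabla\phi_j)^\perp|^2-(K\phi_j,\phi_j)\bigr),
\]
where $K$ is the mean curvature of the $\mathrm{Hom}$ bundle. Indeed, the component $(\nabla\phi_j)^\perp$ orthogonal to $\phi_j$ contains all the off-diagonal entries.
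\end{proof}

\subsection{The limiting flag}
Let $(h_m)$ be a sequence with $\sup|K_{h_m}|$ bounded. We drop the index $m$ from $\lambda_i$, $u_j$, $\pi_j$ and so on. Pass to a subsequence along which $u_j\to\infty$ for $j$ in some set $J$, while the other $u_j$ are bounded. Call two indices \emph{separated} if one is $\le j$ and the other is $>j$ for some $j\in J$.

\begin{prop}\label{limit}
After passing to a further subsequence, there are a thin set $B$ and a flag $(\F_j)_{j\in J}$, consisting of subbundles outside $B$, with the following properties.
\begin{enumerate}
\item Locally uniformly on $X\setminus B$ we have $\lambda_i=\av{\lambda_i}+O(1)$, and
\[
|\beta_{il}|^2+e^{x_{il}}|\beta_{li}|^2=O(1)\ \text{ if $i<l$ are separated},\qquad \eta_{il}=O(1)\ \text{ if $i,l$ are not separated}.
\]
\item For $j\in J$ we have $P_j\to\pi_{\F_j}$ in $L^1$. Locally uniformly on $X\setminus B$ we have $\pi_j\to\pi_{\F_j}$ and
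\begin{equation}\label{lap}
\Delta f_j\ge\tr\bigl(\pi_j(K_{h_m}-K_0)\bigr)+|\db\pi_j|_{h_0}^2+\sum_{i\le j<l}e^{x_{il}}|\beta_{li}|^2-o(1).
\end{equation}
\item At least one of the following holds:
\begin{enumerate}
\item[(a)] $B$ has Hausdorff dimension at most $2n-4$;
\item[(b)] there are $j\in J$ and $d_j>0$ such that $\lim_{\chi\to1}\lim_{m\to\infty}\av{\chi\Delta f_j}=-d_j$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{boch}, $\Delta f_j\ge-C$ for all $j$. By Green's formula, $f_j-\av{f_j}$ is bounded above, and we may assume that it converges in $L^1$ to a function $f_j^\infty$ with $\Delta f^\infty_j\ge-C$.

Outside the set $Z$ of Lemma \ref{frames}, use the frames of that lemma in the source of $\phi_j$ and a fixed holomorphic frame in the target. Then $e^{-\av{f_j}/2}\phi_j$ is a bounded sequence of holomorphic matrices. By a diagonal argument, these matrices and those of $h_m$ converge locally uniformly. The zeros of the limit form an analytic subset $Z_j$ of $X\setminus Z$, which is nowhere dense because $f_j^\infty\in L^1$. The set $B=Z\cup\bigcup_jZ_j$ is thin. Outside it, $f_j-\av{f_j}$ and $|\nabla\phi_j|/|\phi_j|$ are locally bounded for all $j$. Now (1) follows from \eqref{fj} and Lemma \ref{boch}, since $x_{il}\to\infty$ if $i<l$ are separated and $x_{il}=O(1)$ for indices that are not separated.

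Let $j\in J$. Outside $B$ we have $p_{I_0}\to1$, so Lemma \ref{boch} and (1) give \eqref{lap}. By (1), the $\pi_j$ have locally bounded derivatives and $(\Id-\pi_j)\db\pi_j\to0$. We may thus assume that they converge locally uniformly to a projection $\pi$ with $(\Id-\pi)\db\pi=0$. Since $\av{\Delta f_j}=0$ and $\Delta f_j\ge-C$, inequality \eqref{lap} bounds the integral of $|\db\pi|^2$ over compact subsets of $X\setminus B$, uniformly in the subset. As $B$ has zero capacity, $\pi\in W^{1,2}(X)$. Hence $\pi=\pi_{\F_j}$ for a saturated subsheaf $\F_j$ of rank $j$. These subsheaves are nested, and we add to $B$ the singular sets of the $\E/\F_j$, which have codimension at least two. Finally $\lambda_j-\lambda_{j+1}-u_j$ is bounded in $L^1$ by \eqref{fj}, so $\|P_j-\pi_j\|_1\to0$. This proves (2).

For (3), note that $Z_r=\emptyset$, because $\Delta f_r=\tr(K_{h_m}-K_0)$ is bounded. Put $Z_0=\emptyset$. Let $p<q$ be consecutive elements of $J\cup\{0,r\}$ and let $p<j<q$. The sum $\lambda_1+\dots+\lambda_j$ is concave in $j$. It exceeds the linear interpolation of its values at $p$ and $q$ by a nonnegative function, whose mean is a linear combination of the bounded numbers $u_{p+1},\dots,u_{q-1}$. Therefore $Z_j\subset Z_p\cup Z_q$.

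So if (a) fails, some $Z_j$ with $j\in J$ contains a piece of smooth hypersurface $D=\{z=0\}$. Near $D$, the function $f_j^\infty-\log|z|^2$ is bounded above and has Laplacian at least $-C$ outside $D$, hence also across $D$. Thus the signed measure $dd^cf_j^\infty\wedge\Omega\ge-C\nu$ gives a mass $d_j>0$ to the $\nu$-null set $B$. Its total mass is zero, which proves (b).
\end{proof}

\section{Estimates for Donaldson's functional}\label{sest}

\begin{prop}\label{key}
Let $a_1,\dots,a_{r-1}\in\mathbb R$ and $\rho>0$. There is a constant $C$ such that
\[
\M(h)\ge\sum_{j=1}^{r-1}a_ju_j(h)-C
\]
for every metric $h$ with the following property: whenever $u_j(h)>0$, the direction $P_j(h)$ has $L^1$-distance at least $\rho$ from $\mathcal S_j(a_j)$.
\end{prop}

The distance to the empty set is taken to be $+\infty$.

\subsection{Strategy of the proof of Proposition \ref{key}}
Lemma \ref{flow} reduces the problem to sequences as in Proposition \ref{limit}. In case (a) we move $\Omega$ off $B$ and compute $\M(h_m)$ up to a bounded error. In case (b), closing the $j$-th gap lowers $\M$ strictly faster than at the rate $\delta(\F_j)$. We will choose a sequence of counterexamples for which this is impossible.

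\subsection{Moving $\Omega$ off a set of codimension two}

\begin{lem}\label{theta}
Let $n\ge2$ and let $B\subset X$ be closed, of Hausdorff dimension at most $2n-4$. There is a smooth real $(n-2,n-2)$-form $\gamma$ such that $\Omega+dd^c\gamma$ vanishes near $B$.
\end{lem}

\begin{proof}
Put $U=X\setminus B$.

\emph{Step 1. If $\theta_m$ are smooth $(2,0)$-forms on $U$ with $\db\theta_m\to0$ in $C^\infty(U)$, there are holomorphic $2$-forms $\theta'_m$ on $X$ with $\theta_m-\theta_m'\to0$ locally uniformly on $U$.}

In a coordinate ball, almost every complex line through a point $y$ misses $B\setminus\{y\}$, since the projection of this set to $\mathbb P^{n-1}$ is null. So each $x\in X$ is the centre of an affine disc whose boundary lies in $U$, and the boundaries of all nearby discs lie in one compact subset of $U$. If $y\in U$ is close to $x$, one of these nearby discs is centred at $y$ and lies entirely in $U$, as do its small translates. We cover $X$ by finitely many such neighbourhoods and apply the Cauchy--Pompeiu formula on the discs. This gives a compact set $W\subset U$ with the following property: for each compact $W'\subset U$ there are a compact $W''\subset U$ and a constant $C$ such that
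\begin{equation}\label{concave}
\sup_{W'}|\theta|\le C\Bigl(\sup_W|\theta|+\sup_{W''}|\db\theta|\Bigr)
\end{equation}
for all smooth $(2,0)$-forms $\theta$ on $U$.

Choose a holomorphic $2$-form $\theta_m'$ on $X$ minimising $\varepsilon_m=\sup_W|\theta_m-\theta_m'|$. Suppose that $\varepsilon_m$ is bounded away from zero along a subsequence. By \eqref{concave} and ellipticity, $(\theta_m-\theta_m')/\varepsilon_m$ subconverges to a holomorphic form on $U$. On $W$, this form has distance $1$ from the space of holomorphic forms on $X$. But it extends to $X$, because closed sets of zero $(2n-2)$-dimensional measure are removable \cite{Sh}. Hence $\varepsilon_m\to0$, and \eqref{concave} gives the claim.

\emph{Step 2. Let $\mathcal B$ be the closure in $C^\infty(U)$ of the space of forms $\db\xi+\partial\bar\xi$, with $\xi$ of type $(1,0)$. If $H$ is a real harmonic $(1,1)$-form on $X$ with $H|_U\in\mathcal B$, then $\int_XH\wedge\Omega=0$.}

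The covering dimension of $B$ is at most $2n-4$ \cite{HW}, so its \v Cech cohomology vanishes in degree $2n-2$. Hence $\Omega$ is exact near $B$, and is cohomologous to a closed form $\Omega'$ with compact support in $U$. The form $\Omega'$ need not have pure type.

Let $\db\xi_m+\partial\bar\xi_m\to H$ on $U$, and put $\theta_m=\partial\xi_m$. Then $\db\theta_m\to-\partial H=0$, so Step 1 applies. We have $\db\xi_m+\partial\bar\xi_m=d(\xi_m+\bar\xi_m)-2\,\mathrm{Re}\,\theta_m$, and holomorphic forms on $X$ are closed. Therefore
\[
\int_XH\wedge\Omega=\int_XH\wedge\Omega'=-2\lim\mathrm{Re}\int_X\theta_m'\wedge\Omega'=-2\lim\mathrm{Re}\int_X\theta_m'\wedge\Omega=0 .
\]

\emph{Step 3.} The space of harmonic forms has finite dimension. By Step 2 and the Hahn--Banach theorem, there is a real current $S$ of bidimension $(1,1)$, compactly supported in $U$, which annihilates $\mathcal B$ and agrees with $\Omega$ on harmonic forms. So $S$ is closed and $S-\Omega$ is exact. By Hodge theory $S-\Omega=dd^c\gamma_0$, where $\gamma_0$ is a constant multiple of $\partial^*\db^*\mathsf G^2(S-\Omega)$ and $\mathsf G$ is the Green operator. The real current $\gamma_0$ is smooth outside the support of $S$. Multiply it by a function equal to $1$ near $B$ and to $0$ near that support to obtain $\gamma$.
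\end{proof}

\subsection{The two alternatives}
In this subsection $(h_m)$ is as in Proposition \ref{limit}.

\begin{lem}\label{casea}
In case \textup{(a)} we have $\M(h_m)=\sum_{j\in J}u_j\,\delta(\F_j)+O(1)$.
\end{lem}

\begin{proof}
Let $\Theta=\Omega+dd^c\gamma$ be given by Lemma \ref{theta}, or $\Theta=\Omega$ if $n=1$. By \eqref{BC} and the $L^2$-bound on the curvature, $\M_\Omega(h_m)=\M_\Theta(h_m)+O(1)$.

We evaluate \eqref{DonT} on the support of $\Theta$, using Proposition \ref{limit}(1). Pairs of indices that are not separated contribute $O(1)$. A separated pair $i<l$, with $x=x_{il}$, contributes
\[
(e^{-x}-1+x)\{\beta_{il}\}+(e^x-1-x)\{\beta_{li}\}=\Bigl(\sum_{j\in J,\ i\le j<l}u_j\Bigr)\bigl(\{\beta_{il}\}-\{\beta_{li}\}\bigr)+O(1).
\]
Moreover $s=\av{\lambda_r}\Id+\sum_{j\in J}u_j\pi_j+O(1)$. Hence
\[
\M_\Theta(h_m)=-\av{\lambda_r}\deg\E-\sum_{j\in J}u_j\int_X\Xi_j\wedge\Theta+O(1),
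\]
where
\[
\Xi_j=\tr(\pi_jF_0)-\sum_{i\le j<l}\bigl(\{\beta_{il}\}-\{\beta_{li}\}\bigr).
\]
By the Gauss equation, $\Xi_j$ is the $(1,1)$-part of the first Chern form of the connection $\pi_j\nabla_{h_0}\pi_j$ on the smooth bundle $\mathrm{im}\,\pi_j$. For large $m$ this bundle is isomorphic to $\F_j$ near the support of $\Theta$, since $\pi_j\to\pi_{\F_j}$ uniformly there. As $\Theta$ is closed and cohomologous to $\Omega$, we get exactly $\int_X\Xi_j\wedge\Theta=\deg\F_j$. It remains to add $\mu\av{\tr s}=\av{\lambda_r}\deg\E+\sum_{j=1}^{r-1}j\mu u_j$.
\end{proof}

\begin{lem}\label{caseb}
In case \textup{(b)}, fix $t>0$ and put $\tilde h_m=h_me^{t\chi\pi_j}$, which is a smooth metric for fixed $\chi$ and large $m$. Then
\[
\limsup_{\chi\to1}\ \limsup_{m\to\infty}\bigl(\M(\tilde h_m)-\M(h_m)\bigr)\le-t\bigl(\delta(\F_j)+d_j\bigr).
\]
\end{lem}

\begin{proof}
Apply \eqref{Don} with reference metric $h_m$, using the $h_m$-orthonormal basis $e^{\lambda_i/2}e_i$. The difference $\M(\tilde h_m)-\M(h_m)$ equals
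\[
t\av{\chi\tr(\pi_jK_{h_m})}+\frac{jt^2}2\D(\chi)+\sum_{i\le j<l}\Bigl\langle(e^{t\chi}-1-t\chi)e^{-x_{il}}|\beta_{il}|^2+(e^{-t\chi}-1+t\chi)e^{x_{il}}|\beta_{li}|^2\Bigr\rangle .
\]
On the support of $\chi$ we have $e^{-x_{il}}|\beta_{il}|^2\to0$. Using $e^{-t\chi}-1\le0$ and \eqref{lap}, we obtain the upper bound
\[
t\av{\chi\Delta f_j}+t\bigl\langle\chi\bigl(\tr(\pi_jK_0)-|\db\pi_j|^2_{h_0}\bigr)\bigr\rangle+\frac{jt^2}2\D(\chi)+o(1).
\]
Let $m\to\infty$, using the lower semicontinuity of $\av{\chi|\db\pi_j|^2}$. Then let $\chi\to1$ and use \eqref{CW}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Choose a number $a_-$ smaller than all the $a_j$ and all the values of $\delta$. Let $\varphi_j:L^1\to[a_-,a_j]$ be a Lipschitz function of the distance to $\mathcal S_j(a_j)$, equal to $a_-$ when this distance is at most $\rho/2$ and to $a_j$ when it is at least $\rho$. For every saturated $\F$ of rank $j$, whether or not $\delta(\F)<a_j$, we then have
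\begin{equation}\label{adm}
\varphi_j\le\delta(\F)\quad\text{in a neighbourhood of }\pi_\F .
\end{equation}
Since $\varphi_j$ is bounded and Lipschitz, the homogeneous function $\hat\varphi_j(Q)=\frac{\|Q\|_1}j\,\varphi_j(jQ/\|Q\|_1)$, with $\hat\varphi_j(0)=0$, is Lipschitz on $L^1$. Put
\[
\Phi(h)=\sum_j\hat\varphi_j(Q_j(h))=\sum_{u_j(h)>0}u_j(h)\varphi_j(P_j(h)),\qquad G=\M-\Phi,\qquad G'=G+\Lambda\sum_ju_j .
\]
By Lemma \ref{elem}(2), we can choose $\Lambda>0$ so that $G'$ is bounded below. For the metrics in the proposition, $\Phi=\sum_ja_ju_j$. It therefore suffices to show that $G$ is bounded below on the space of all metrics.

By Lemma \ref{elem}(3), there is $\ell>\|K_0\|_2$ such that $G-\M$ and $G'-\M$ are $\ell$-Lipschitz. Lemma \ref{flow} gives a constant $b$ and, for every $h$,
\begin{equation}\label{sharp}
G(h^\sharp)\le G(h)+\ell^2,\qquad G'(h^\sharp)\le G'(h)+\ell^2 .
\end{equation}
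Let $\mathcal H^b$ be the set of metrics with $\sup|K_h|\le b$. Call $h\in\mathcal H^b$ \emph{terminal} if there is no $h'\in\mathcal H^b$ with $G(h')\le G(h)$ and $G'(h')\le G'(h)-1$. As $G'$ is bounded below, finitely many such replacements lead from any element of $\mathcal H^b$ to a terminal one. So if $G$ is unbounded below, \eqref{sharp} shows that there are terminal metrics $h_m$ with $G(h_m)\to-\infty$. We apply Proposition \ref{limit} to them. By \eqref{adm}, $\varphi_j(P_j(h_m))\le\delta(\F_j)$ for $j\in J$ and large $m$.

In case (a), this and Lemma \ref{casea} show that $G(h_m)$ is bounded below, a contradiction.

In case (b), take $t=(\ell^2+3)/d_j$ and let $\tilde h_m$ be as in Lemma \ref{caseb}. For large $m$, passing from $h_m$ to $\tilde h_m$ replaces $Q_j$ by $Q_j-t\chi\pi_j$ and leaves the other $Q_i$ unchanged. In particular $\sum_iu_i$ does not increase. By homogeneity $\hat\varphi_j(Q_j-tP_j)=\hat\varphi_j(Q_j)-t\varphi_j(P_j)$, so
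\[
\Phi(\tilde h_m)\ge\Phi(h_m)-t\,\delta(\F_j)-Ct\,\|P_j-\chi\pi_j\|_1 .
\]
The last norm tends to $j\av{1-\chi}$ as $m\to\infty$. Choose $\chi$ close to $1$, and then $m$ large. By Lemma \ref{caseb}, both $G$ and $G'$ decrease by at least $td_j-2=\ell^2+1$ from $h_m$ to $\tilde h_m$. By \eqref{sharp}, the metric $(\tilde h_m)^\sharp$ shows that $h_m$ is not terminal. This contradiction completes the proof. \qed

\section{The non-Archimedean functional of a flag}\label{sna}

\begin{definition}
For a flag $\F_\bullet=(\F_j)_{j\in J}$ and numbers $u_j\ge0$, the \textbf{non-Archimedean Donaldson functional} is $\NA(\F_\bullet,u)=\sum_{j\in J}u_j\delta(\F_j)$. We also put $w(\F_\bullet,u)=\sum_{j\in J}u_j(\pi_{\F_j}-\frac jr\Id)$.
\end{definition}

This is the functional of \cite[Section 5]{HK1}, written in terms of the gaps between the weights. The following is a smooth version of \cite[Theorem A]{JMS}.

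\begin{lem}\label{test}
Let $w=w(\F_\bullet,u)$, let $B$ be the union of the singular sets of the $\E/\F_j$, and put $h_\chi=h_0e^{-\chi w/\av\chi}$. Then $u_j(h_\chi)$ equals $u_j$ for $j\in J$ and $0$ otherwise, and
\[
\limsup_{\chi\to1}\M(h_\chi)\le\NA(\F_\bullet,u).
\]
\end{lem}

\begin{proof}
The first assertion is clear. Put $\chi_1=\chi/\av\chi$. Since the $\F_j$ are holomorphic, $\beta_{li}=0$ whenever $\lambda_i>\lambda_l$. So \eqref{Don} and the inequality $e^{-x}-1+x\le x$ for $x\ge0$ give
\[
\M(h_\chi)\le\sum_{j\in J}u_j\av{\chi_1|\db\pi_{\F_j}|^2}-\av{\chi_1\tr(wK_0)}+\tfrac12\tr(w^2)\,\D(\chi_1).
\]
We conclude by \eqref{CW}.
\end{proof}

\begin{lem}\label{dickson}
Let $X$ be projective. There is a finite set of full flags such that, for every flag $(\F_j)_{j\in J}$, one of them, $\F'_\bullet$, satisfies $\delta(\F_j')\le\delta(\F_j)$ for all $j\in J$. In particular $\Psi$ is the minimum of finitely many linear forms.
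\end{lem}

\begin{proof}
Saturated subsheaves correspond to subspaces of the generic fibre of $\E$, so every flag extends to a full one. By Lemma \ref{finite}, the set of values of $\delta$ embeds in $\mathbb N$ as an ordered set. By Dickson's lemma, the set of vectors $(\delta(\F_j))_j$ of full flags has finitely many minimal elements for the product order, and each vector lies above one of them.
\end{proof}

\section{Fubini--Study metrics and torsion in the Quot-scheme limit}\label{sfs}

\subsection{The slope formula}
In this section $\omega\in c_1(L)$ is the curvature of a metric $h_L$ on a very ample line bundle $L$, and $\E(k)$ is globally generated. Fix an inner product on $V=H^0(\E(k))$. Let $\zeta$ be a Hermitian endomorphism of $V$, with rational eigenvalues $w_a$ and an orthonormal eigenbasis $(\sigma_a)$. The Bergman 1-parameter subgroup consists of the Fubini--Study metrics $h_{\zeta,t}=h_0e^{-s}$ of the bases $(e^{w_at}\sigma_a)$. Explicitly,
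\begin{equation}\label{FS}
e^{s}=\sum_ae^{2w_at}\,\sigma_a\otimes\sigma_a^*,
\end{equation}
where $*$ refers to $h_0\otimes h_L^k$. Adding a scalar to $\zeta$ only rescales the metric, so we impose no condition on $\tr\zeta$. After rescaling $t$ we may assume that $w_a\in\mathbb Z$.

Following \cite{HK1}, let $\E_{\le q}(k)$ be the subsheaf generated by the $\sigma_a$ with $-w_a\le q$, and let $\E'_{\le q}$ be the saturation of $\E_{\le q}$. The Quot-scheme limit is $\bigoplus_q\E_{\le q}/\E_{\le q-1}$, and $\NA(\zeta)=2\sum_{q\in\mathbb Z}\delta(\E'_{\le q})$, with $\delta(0)=0$.

Let $T$ be the coordinate on $\mathbb C$, and consider the Rees sheaves
\[
\mathcal R=\bigoplus_qT^q\E_{\le q}\ \subset\ \mathcal R'=\bigoplus_qT^q\E'_{\le q}
\]
on $X\times\mathbb C$. Over $T\ne0$ both are the pullback of $\E$, and we extend them in this way to $X\times\mathbb P^1$. The sheaf $\mathcal R'$ is locally free over the complement of a subset of codimension at least two in $X$.

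Let $D\subset X$ be a prime divisor, and localise at the generic point of $D\times\{0\}$. We obtain a submodule $\mathcal R_D$ of finite colength in a free module $\mathcal R'_D$ over a regular local ring of dimension two. Its Buchsbaum--Rim multiplicity is
\[
e_D=\lim_{p\to\infty}\frac{(r+1)!}{p^{r+1}}\ \mathrm{length}\ \mathrm{coker}\bigl(\Sym^p\mathcal R_D\to\Sym^p\mathcal R_D'\bigr).
\]
Let $m_D$ be the Hilbert--Samuel multiplicity of the ideal generated by its maximal minors. Both numbers vanish when $\mathcal R_D=\mathcal R_D'$, which is the case for all but finitely many $D$.

\begin{thm}\label{slope}
Put $\tau(\zeta)=\sum_D(2e_D-m_D)\deg D$. There is a constant $c$ such that
\[
\M(h_{\zeta,t})=\bigl(\NA(\zeta)+\tau(\zeta)\bigr)t+c+o(1)\qquad(t\to+\infty).
\]
Moreover $\tau(\zeta)\ge\frac1r\sum_Dm_D\deg D$. In particular $\tau(\zeta)\ge0$, with equality if and only if the Quot-scheme limit has no torsion in codimension one.
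\end{thm}

\begin{proof}
Write $\E'_q=\E'_{\le q}/\E'_{\le q-1}$.

\emph{Step 1: the determinant term.} By \eqref{FS} and the Cauchy--Binet formula,
\begin{equation}\label{CB}
|\phi_j|^2=\sum_{a_1<\dots<a_j}e^{2(w_{a_1}+\dots+w_{a_j})t}\,|\sigma_{a_1}\wedge\dots\wedge\sigma_{a_j}|^2 .
\end{equation}
For $j=r$, the largest weight of a wedge product that is not identically zero is $-\sum_qq\rk\E_q'$. By monotone convergence, $\av{\tr s}=-2t\sum_qq\rk\E'_q+\mathrm{const}+o(1)$.

\emph{Step 2: the slope of $\M_\Omega$.} The sections $T^{-w_a}\sigma_a$ generate $\mathcal R(k)$ over $X\times\mathbb C$, and define a rational map to a Grassmannian. Resolve it by a modification $\varpi:Y\to X\times\mathbb P^1$ with $Y$ smooth and projective, which is an isomorphism over $T\neq0$. Then $\mathcal Q=\varpi^*\mathcal R/\text{torsion}$ is locally free, and over $T\neq\infty$ its twist $\mathcal Q(k)$ is the pullback of the universal quotient bundle. The quotient metric restricts to $h_{\zeta,t}$ on the fibres with $|T|=e^{-t}$. So $\mathcal Q$ has a smooth metric $H$ whose restriction $H_t$ to these fibres depends only on $t$, equals $h_{\zeta,t}$ for $t\ge1$, and is constant for $t\le0$.

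Apply \eqref{BC} on $X\times\mathbb C^*$ to $H$ and the pullback of $h_0$. Wedging with $\Omega$ and integrating over $X$ gives $dd^c_T\M_\Omega(H_t)=-\int_X\ch_2(H)\wedge\Omega$. By Stokes' theorem,
\[
\frac d{dt}\M_\Omega(H_t)=-2\int_{\{|T|>e^{-t}\}}\ch_2(H)\wedge\Omega .
\]
The volume of $\{|T|\le e^{-t}\}\subset Y$ decays exponentially. Hence
\[
\M_\Omega(h_{\zeta,t})=-2t\int_Y\ch_2(\mathcal Q)\wedge\Omega+\mathrm{const}+o(1).
\]

\emph{Step 3: the intersection number.} Let $\Gamma\subset X$ be a very general intersection of $n-1$ members of $|L|$. Then $\mathcal G=\mathcal R'|_{\Gamma\times\mathbb P^1}$ is locally free. By Bertini's theorem, $\Sigma=\varpi^{-1}(\Gamma\times\mathbb P^1)$ is a smooth surface birational to $\Gamma\times\mathbb P^1$. The bundle $\mathcal Q_\Sigma=\mathcal Q|_\Sigma$ is the image of $\varpi^*\mathcal R|_\Sigma$ in $\varpi^*\mathcal G$, and $\ch_2(\mathcal Q_\Sigma)=(n-1)!\int_Y\ch_2(\mathcal Q)\wedge\Omega$. The bundle $\mathcal G$ has a filtration with quotients $\E'_q|_\Gamma\boxtimes\mathcal O(-q)$, so
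\[
-2\ch_2(\mathcal G)=2(n-1)!\sum_qq\deg\E_q' .
\]

Let $\mathcal A_p\subset\Sym^p\mathcal G$ be the image of $\Sym^p\mathcal R$, and put $s_2=c_1^2-c_2$. The Euler characteristic of $\Sym^p\mathcal G$ is $s_2(\mathcal G)p^{r+1}/(r+1)!+O(p^r)$. That of $\mathcal A_p$ is given by the same formula with $s_2(\mathcal Q_\Sigma)$, because the birational morphism $\mathbb P(\mathcal Q_\Sigma)\to\mathrm{Proj}\bigoplus_p\mathcal A_p$ preserves $\mathcal O(1)$. Cokernels commute with restriction, and $\Gamma$ is very general. So for each $p$ the length of $\Sym^p\mathcal G/\mathcal A_p$ is the sum over $D$ of $D\cdot\Gamma$ times the length in the definition of $e_D$. The same argument applies to the image of $\bigwedge^r\mathcal R$ in $\det\mathcal G$. We obtain
\[
s_2(\mathcal G)-s_2(\mathcal Q_\Sigma)=\sum_De_D\,(D\cdot\Gamma),\qquad c_1(\mathcal G)^2-c_1(\mathcal Q_\Sigma)^2=\sum_Dm_D\,(D\cdot\Gamma).
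\]
Since $2\ch_2=2s_2-c_1^2$, it follows that $2\ch_2(\mathcal G)-2\ch_2(\mathcal Q_\Sigma)=(n-1)!\,\tau(\zeta)$. The slope of $\M$ is therefore
\[
2\sum_qq\bigl(\deg\E_q'-\mu\rk\E_q'\bigr)+\tau(\zeta),
\]
which equals $\NA(\zeta)+\tau(\zeta)$ by summation by parts.

\emph{Step 4: positivity.} Refine the filtration of $\mathcal G$ to one whose quotients are line bundles $\mathcal N_1,\dots,\mathcal N_r$. The induced filtration of $\mathcal Q_\Sigma$ has quotients $\varpi^*\mathcal N_i(-E_i)\otimes\mathcal I_i$. Here $E_i$ is a divisor contracted by $\varpi|_\Sigma$, and $\mathcal I_i$ is an ideal of finite colength $l_i$. The intersection form is negative definite on such divisors, so
\[
2\ch_2(\mathcal G)-2\ch_2(\mathcal Q_\Sigma)=\sum_i(2l_i-E_i^2)\ge-\frac1r\Bigl(\sum_iE_i\Bigr)^2=\frac1r\bigl(c_1(\mathcal G)^2-c_1(\mathcal Q_\Sigma)^2\bigr).
\]
This is the stated inequality. Finally, $m_D=0$ if and only if every $\E/\E_{\le q}$ is torsion-free at the generic point of $D$. This holds if and only if every $\E_{\le q}/\E_{\le q-1}$ is torsion-free there.
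\end{proof}

\subsection{Two-step filtrations generated by one section}

\begin{prop}\label{counter}
Suppose that $r\ge2$ and that $\E(k-1)$ is globally generated. Then at level $k$:
\begin{enumerate}
\item there is $\zeta$ with $\lim_{t\to\infty}\M(h_{\zeta,t})/t>\NA(\zeta)$;
\item there is no constant $c_k$ such that $\M(h_{\zeta,t})\ge\NA(\zeta)t-c_k$ for all $\zeta$ and all $t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\ne\sigma\in V$ let $\zeta_\sigma$ be the orthogonal projection onto $\mathbb C\sigma$. Put $a=2(\mu+k\deg L)$. A general $\sigma$ does not vanish on a divisor, so $\E'_{\le-1}\cong L^{-k}$ and $\NA(\zeta_\sigma)=a$.

Now take $\sigma_0=f\sigma'$, with $f\in H^0(L)$ and $\sigma'\in H^0(\E(k-1))$ general. Then $\E'_{\le-1}\cong L^{1-k}$ and $\NA(\zeta_{\sigma_0})=a-2\deg L$. Along a component $D$ of $\{f=0\}$, the inclusion $\mathcal R_D\subset\mathcal R_D'$ is $(f,T)\oplus\mathcal O^{r-1}\subset\mathcal O^r$, so $e_D=m_D=1$. No other divisor contributes. By Theorem \ref{slope}, the slope along $\zeta_{\sigma_0}$ is $a-\deg L$. This proves (1).

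If $c_k$ existed, we would have $\M(h_{\zeta_\sigma,t})\ge at-c_k$ for general $\sigma$. For fixed $t$ the left side is continuous in $\sigma$, so the same bound would hold for $\sigma_0$. This contradicts the value of its slope.
\end{proof}

\begin{rem}
The torsion term can be checked by hand. Take $\E=\mathcal O_{\mathbb P^1}$ with the flat metric, $L=\mathcal O(1)$ and $k=1$. Give the sections $z$ and $1$ the weights $1$ and $0$. Then $s=\log\frac{1+e^{2t}|z|^2}{1+|z|^2}$ and $\M(h_{\zeta,t})=\frac12\D(s)=t\coth t-1$, whereas $\NA$ vanishes identically in rank one. The value is unchanged if $\zeta$ or $s$ is replaced by its negative, so the discrepancy with \eqref{HK} does not come from a sign convention.
\end{rem}

\section{Summary of the main results}\label{smain}

We return to an arbitrary holomorphic vector bundle on a compact K\"ahler manifold.

\begin{thm}\label{main}
For all $A,\varepsilon>0$ there is a constant $C=C(X,\omega,\E,h_0,A,\varepsilon)$ with the following property. For every Hermitian metric $h$ there is a flag $(\F_j)_{j\in J}$ such that $u_j(h)>0$ and $\|P_j(h)-\pi_{\F_j}\|_1\le\varepsilon$ for all $j\in J$, and
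\begin{equation}\label{mainineq}
\M(h)\ \ge\ \NA\bigl(\F_\bullet,u(h)\bigr)+A\sum_{j\notin J}u_j(h)+\tfrac12\D(\lambda)-C\bigl(1+\D(\lambda)^{1/2}\bigr).
\end{equation}
\end{thm}

The sum of the last two terms is bounded below. Thus a gap costs at least $\delta(\F_j)$ per unit if its direction is close to the subsheaf $\F_j$, and at least $A$ per unit otherwise. Lemma \ref{test} shows that the coefficients $\delta(\F_j)$ are optimal, and scalar $s$ show that the coefficient $\frac12$ is optimal.

\begin{proof}
We first prove the statement with the last two terms replaced by $-C$. Suppose that it fails for $h_m$ with $C=m$. By Lemma \ref{finite}, we can pass to a subsequence so that for each $j$ one of the following holds:
\begin{itemize}
\item $u_j(h_m)>0$ and $P_j(h_m)$ converges in $L^1$ to some $\pi_{\F_j}\in\mathcal S_j(A)$;
\item $u_j(h_m)>0$ and the distance from $P_j(h_m)$ to $\mathcal S_j(A)$ is bounded away from zero;
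\item $u_j(h_m)=0$ for all $m$.
\end{itemize}
Let $J$ be the set of indices of the first kind. For $j<l$ in $J$ we have $P_lP_j=\frac1l\tr(P_l)P_j$ pointwise. Passing to an almost everywhere limit gives $\F_j\subset\F_l$, so $(\F_j)_{j\in J}$ is a flag.

Put $a_j=\delta(\F_j)$ for $j\in J$ and $a_j=A$ otherwise. For $j\in J$, the limit $\pi_{\F_j}$ lies outside the compact set $\mathcal S_j(a_j)$. Hence, for some $\rho>0$, Proposition \ref{key} applies to $h_m$ for all large $m$. This contradicts the choice of $h_m$.

Now apply what we have proved to $h_0e^{-\theta s}$, which has the same directions as $h$ and has gaps $\theta u_j(h)$. By Lemma \ref{elem}(1),
\[
\M(h)\ge\NA\bigl(\F_\bullet,u(h)\bigr)+A\sum_{j\notin J}u_j(h)+\frac{1-\theta}2\D(\lambda)-\frac C\theta .
\]
The choice $\theta=(1+\D(\lambda)^{1/2})^{-1}$ gives \eqref{mainineq}.
\end{proof}

\begin{thm}\label{proj}
If $X$ is projective, there is a constant $C$ such that every Hermitian metric $h$ satisfies
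\[
\M(h)\ge\Psi(u(h))+\tfrac12\D(\lambda)-C\bigl(1+\D(\lambda)^{1/2}\bigr).
\]
Moreover, \eqref{A} holds.
\end{thm}

\begin{proof}
Take $A$ larger than all the numbers $\delta(\F_j')$ for the finitely many flags of Lemma \ref{dickson}. Then $\NA(\F_\bullet,u)+A\sum_{j\notin J}u_j\ge\Psi(u)$ for every flag and every $u$. So Theorem \ref{main} gives the inequality, and hence the lower bound in \eqref{A}. The upper bound is Lemma \ref{test}.
\end{proof}

\begin{rem}
In the polarised case, the bound $\M(h)\ge\Psi(u(h))-C$ holds for the Fubini--Study metrics of all levels with one constant. It is already sharp at each large level. Indeed, let $k$ be such that $\E(k)$ and the $\F_j'(k)$ are globally generated, for all the flags of Lemma \ref{dickson}. Given a rational $u$, choose one of these flags realising $\Psi(u)$. Let $\zeta$ define the filtration $H^0(\F_j'(k))$ of $V$, with gaps $u_j/2$ between its weights. Then $\tau(\zeta)=0$, and $u(h_{\zeta,t})=tu+O(1)$ by \eqref{fj} and \eqref{CB}. Theorem \ref{slope} gives $\M(h_{\zeta,t})=\Psi(u(h_{\zeta,t}))+O(1)$.
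\end{rem}

\section{From slope stability to optimal coercivity}\label{scoer}

For $1\le p<\infty$ define
\[
\kappa_p(\E)=\inf\frac{\NA(\F_\bullet,u)}{\|w(\F_\bullet,u)\|_p},
\]
where the infimum is over all flags and all $u$ with $w(\F_\bullet,u)\neq0$, and $\inf\emptyset=+\infty$. The eigenvalues of $w(\F_\bullet,u)$ are constant, so $\kappa_p(\E)$ depends only on the ranks and degrees of the flags of $\E$.

If $\E$ is semistable, the triangle inequality shows that flags with one member suffice to compute $\kappa_p(\E)$. For $\F$ of rank $j$ we have $\delta(\F)=\frac{j(r-j)}r(\mu(\E/\F)-\mu(\F))$ and $\|\pi_\F-\frac jr\Id\|_1=\frac{2j(r-j)}r$. So in this case
\[
\kappa_1(\E)=\tfrac12\min_\F\bigl(\mu(\E/\F)-\mu(\F)\bigr),
\]
where $\F$ is saturated with $0<\rk\F<r$. By Lemma \ref{finite}, $\kappa_p(\E)>0$ exactly when $\E$ is stable.

\begin{cor}\label{coer}
Let $X$ be compact K\"ahler, let $1\le p<\infty$ satisfy $(n-1)p\le2n$, and let $\kappa\in\mathbb R$. There is a constant $C$ such that
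\[
\M(h_0e^{-s})\ge\kappa\|s\|_p-C\qquad\text{for all $s$ with }\av{\tr s}=0
\]
if and only if $\kappa\le\kappa_p(\E)$. If $(n-1)p>2n$, no such inequality holds with $\kappa>0$.
\end{cor}

\begin{proof}
Suppose that the inequality holds. Lemma \ref{test} gives $\NA(\F_\bullet,u)\ge\kappa\|w(\F_\bullet,u)\|_p-C$, and scaling $u$ yields $\kappa\le\kappa_p(\E)$.

Conversely, let $\kappa\le\kappa_p(\E)$. Apply Theorem \ref{main} with $A=r|\kappa|+1$ and $\varepsilon=1$, and put $w=w(\F_\bullet,u(h))$. The vector of eigenvalues of $w$ differs from $(\av{\lambda_i})_i$ by at most $r\sum_{j\notin J}u_j(h)$ in the $\ell^p$-norm. The Sobolev--Poincar\'e inequality therefore gives
\[
\bigl|\,\|s\|_p-\|w\|_p\bigr|\le r\sum_{j\notin J}u_j(h)+C\,\D(\lambda)^{1/2}.
\]
Since $\NA(\F_\bullet,u(h))\ge\kappa\|w\|_p$, the inequality follows from \eqref{mainineq}.

Finally, $\M(h_0e^{-f\Id})$ is bounded as $f$ ranges over the smooth functions with $\av f=0$ and $\D(f)\le1$. These functions are unbounded in $L^p$ when $(n-1)p>2n$.
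\end{proof}

\end{document}
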